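\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\Uu}{\mathscr{U}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Aa}{\mathscr{A}}
\newcommand{\Ll}{\mathscr{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\bm{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\avg}{avg}

\title[Weighted regularity on monomial polyhedra]{Weighted $L^p$-regularity of the Bergman projection on monomial polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

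\begin{document}
\begin{abstract}
We determine all the weights for which the Bergman projection of a monomial polyhedron is bounded in weighted $L^p$. The polyhedron may be cut out by any finite number of monomial inequalities with arbitrary real exponents. The criterion tests monomials on angular sectors, and it controls the operator norm from both sides with constants independent of the exponents of the monomials. For the rational polyhedra of Bender, Chakrabarti, Edholm and Mainkar, we find the unweighted $L^p$-norm up to a factor depending only on the dimension.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
Given $b^1,\dots,b^N\in\rl^n$, consider the \emph{monomial polyhedron}
\begin{equation}\label{eq-udef}
\Uu=\Big\{z\in\cx^n:\ \prod_{k=1}^n\abs{z_k}^{b^j_k}\text{ is defined and less than }1\text{ for }1\le j\le N\Big\}.
\end{equation}
Our only assumption is that the Bergman space $A^2(\Uu)$ is nonzero, as it is when $\Uu$ is bounded and nonempty. Let $\B$ be the Bergman projection of $\Uu$, and $\B^+$ the integral operator whose kernel is the modulus of the Bergman kernel. Throughout, $1<p<\infty$ and $q=p/(p-1)$.

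When $\Uu$ is bounded, $N=n$ and the $b^j$ are rational, Bender, Chakrabarti, Edholm and Mainkar \cite{BCEM} proved that $\B$ is bounded on $L^p(\Uu)$ exactly when
\begin{equation}\label{eq-range}
\frac{2\kappa}{\kappa+1}<p<\frac{2\kappa}{\kappa-1}.
\end{equation}
Here $\kappa=\max_j\mathsf h_j$, where $\mathsf h_j$ is the sum of the entries of the primitive integer vector $v_j$ in the direction of the $j$-th column of $(b^j_k)^{-1}$. We remove all three hypotheses, and replace Lebesgue measure in the norm by $\omega\,dV$, where $\omega$ is any \emph{weight}, i.e., any measurable function with $0<\omega<\infty$ almost everywhere.

Let $\one=(1,\dots,1)$ and $\Lambda=\{\alpha\in\Z^n:z^{\alpha-\one}\in L^2(\Uu)\}$. For $\alpha\in\Lambda$ and $x\in\T^n=\rl^n/2\pi\Z^n$, put
\[
d_\alpha(x)=\max\big\{k\abs{e^{i\beta x}-1}:\ k\in\mathbb N,\ \beta\in\Z^n,\ \alpha+k\beta\in\Lambda,\ \alpha-k\beta\in\Lambda\big\}.
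\]
An \emph{$\alpha$-sector} is a set $S=\{z\in\Uu\cap(\cx^*)^n:d_\alpha(\arg z-x)\le3\}$ with $x\in\T^n$. Define
\begin{equation}\label{eq-char}
[\omega]_p=\sup_{\alpha\in\Lambda}\ \sup_{\alpha\text{-sectors }S}\ 
\frac{\norm{z^{\alpha-\one}}_{L^p(S,\omega)}\,\norm{z^{\alpha-\one}}_{L^q(S,\omega^{1-q})}}{\norm{z^{\alpha-\one}}^2_{L^2(S)}}\in[1,\infty].
\end{equation}
We write $\norm{\cdot}_{p,\omega}$ for the operator norm in $L^p(\Uu,\omega)$, computed on the dense subspace $L^2(\Uu)\cap L^p(\Uu,\omega)$.

\begin{thm}\label{thm-main}
For every monomial polyhedron $\Uu$ and every weight $\omega$, the following are equivalent:
\begin{enumerate}
\item $\B$ is bounded on $L^p(\Uu,\omega)$;
\item $\B^+$ is bounded on $L^p(\Uu,\omega)$;
\item $[\omega]_p<\infty$.
\end{enumerate}
Moreover, for $0<\eps<\frac12$ there is a constant $C=C(n,N,p,\eps)$ such that
\begin{equation}\label{eq-main}
C^{-1}[\omega]_p^{\frac12-\eps}\le\norm{\B}_{p,\omega}\le\norm{\B^+}_{p,\omega}\le C\,[\omega]_p^{p+q-1+\eps}.
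\end{equation}
The number $\frac12$ cannot be increased, even for $\Uu=\{\abs{z_1}^2<\abs{z_2}<1\}$.
\end{thm}

For monomial weights, including $\omega\equiv1$, both exponents can be replaced by $1$. This sharpens \eqref{eq-range} to a formula for the size of the norm, uniform in the domain.

\begin{thm}\label{thm-norm}
\textup{(1)} If $\omega=\prod_k\abs{z_k}^{s_k}$ with $s\in\rl^n$, then
\[
[\omega]_p\le\norm{\B}_{p,\omega}\le\norm{\B^+}_{p,\omega}\le C(n,N,p)\,[\omega]_p .
\]
\textup{(2)} Let $\Uu$ be bounded, with $N=n$ and rational $b^j$. Then $[1]_p<\infty$ if and only if \eqref{eq-range} holds. If $\kappa\ge2$ (i.e., $\Uu$ is not the polydisc), then throughout that range
\begin{equation}\label{eq-norm}
\norm{\B}_{L^p(\Uu)\to L^p(\Uu)}\approx\max_J\ \prod_{j\in J}\Big(1-\mathsf h_j\Big|1-\frac2p\Big|\Big)^{-1/\max(p,q)},
\end{equation}
with constants depending only on $n$. The maximum is over those $J\subset\{1,\dots,n\}$ for which the equations $\alpha v_j=1$, $j\in J$, have a common solution $\alpha\in\Z^n$.
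\end{thm}

\subsection{Singular Reinhardt domains and weights}
The limited range \eqref{eq-range} was found for the Hartogs triangle by Chakrabarti and Zeytuncu \cite{CZ}. Edholm and McNeal \cite{EM} found it for $H_\gamma=\{\abs{z_1}^\gamma<\abs{z_2}<1\}$ with $\gamma$ rational, and showed that only $p=2$ survives when $\gamma$ is irrational. On the domains of \cite{BCEM}, Chakrabarti and Huo \cite{CH} proved that $\B^+$ is bounded in the range \eqref{eq-range}, and obtained endpoint estimates. Zeytuncu's recent examples \cite{Z} show how differently other Reinhardt domains can behave.

The model for Theorem~\ref{thm-main} is the theorem of Békollé and Bonami \cite{BB}, which describes the admissible weights on the ball by averages over Carleson tents. Sharp quantitative forms are in \cite{PR,RTW}, and extensions to some domains of finite type are in \cite{HWW}. On the polydisc one can iterate the one-variable theory (see \cite{Se}), and this yields estimates on domains covered by the polydisc \cite{CKY}. Huo and Wick \cite{HW} treated the classical Hartogs triangle, with sharp bounds for weights of product form, and also bounded the unweighted norm on rational $H_\gamma$ from above. We know of no earlier characterization for monomial polyhedra without a product structure.

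If $\omega$ depends only on $\abs{z_1},\dots,\abs{z_n}$, one can replace $S$ by $\Uu$ in \eqref{eq-char}. The condition then becomes the familiar necessary test on monomials (cf.\ \cite{D}), which is therefore also sufficient.

\subsection{Ingredients in the proof of Theorem~\ref{thm-main}}
The finite covering used in \cite{BCEM} is not available for a general $\Uu$. We work instead in logarithmic coordinates, and dominate the Bergman kernel by a sum of positive kernels built from boundedly many monomials at each dyadic scale (Section~\ref{sec-kernel}). Necessity of the condition comes from subharmonicity (Section~\ref{sec-unbounded}).

For sufficiency (Section~\ref{sec-bounded}) we follow the scheme of \cite{PR,HW}, in which each tent is compared with its top. Three new difficulties arise. First, the kernel couples distant sectors. We handle this by writing $\alpha$ as a midpoint of two lattice points, in the manner of a Bellman function argument. Second, a weight may grow almost as fast as a monomial decays, so we cannot round exponents. We therefore group them in congruence classes, within which averages are again lattice points. Third, only an irregular set of scales contains lattice points. We use only its stability under coordinatewise maxima, through a count of chains (Lemma~\ref{lem-chains}).

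\subsection{Examples}
On the disc, $d_\alpha(x)=(\alpha-1)\abs{e^{ix}-1}$. An $\alpha$-sector has aperture about $1/\alpha$, and on it $\abs{z}^{\alpha-1}$ decays exponentially away from a Carleson square. Thus $[\omega]_p^p$ is comparable to the Békollé--Bonami constant.

On $H_\gamma$ with $\gamma$ irrational, formula \eqref{eq-monochar} below shows that the admissible monomial weights are exactly $\abs{z_1z_2}^{p-2}(\abs{z_1}\abs{z_2}^{-1/\gamma})^a$ with $\abs a<p$.

For the domain $\{\abs{z_1z_3}<\abs{z_2}<\abs{z_1}<1\}$ of \cite{CH}, the $\mathsf h_j$ are $2,2,1$ and every $J$ occurs in \eqref{eq-norm}. The norm grows like $(4-p)^{-1/2}$ as $p\uparrow4$. For $\{\abs{z_1}^3<\abs{z_2}<\abs{z_1}^{1/3}\}$ both $\mathsf h_j$ equal $4$, but $J=\{1,2\}$ does not occur, and the growth is only $(\frac83-p)^{-3/8}$.

\section{Notation}\label{sec-notation}

\subsection{Cones}
Frequencies $\alpha,\beta,\gamma,\xi$ are row vectors, and $x,y$ are columns. The torus $\T^n$ has total measure $1$. Implicit constants depend only on $n,N,p$ and on the auxiliary parameters $\eps,m,M,t$, except where a power of $t$ is displayed.

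Let $\Cc=\{y\in\rl^n:b^jy>0\text{ for all }j\}$, and set
\[
e_\xi(y)=e^{-\xi y},\qquad\phi(\xi)=\int_\Cc e^{-2\xi y}\,dy .
\]
The coordinate hyperplanes are removable for $A^2(\Uu)$, and the $z^{\alpha-\one}$, $\alpha\in\Lambda$, form an orthogonal basis of that space, with squared norms $(2\pi)^n\phi(\alpha)$. Since $A^2(\Uu)\ne0$, the cone $\Cc$ is nonempty and contains no line. So $\ol\Cc$ is generated by vectors $v_1,\dots,v_r$ on its extreme rays, with $r\le2^N$. The function $\phi$ is finite exactly on
\[
\Cc^*=\{\xi:\xi v_j>0\text{ for all }j\},
\]
and $\Lambda=\Z^n\cap\Cc^*$. We write $\xi\preceq\xi'$ if $\xi v_j\le\xi'v_j$ for all $j$.

\subsection{Logarithmic coordinates}
Put $z_k=e^{i\zeta_k}$, where $\zeta=x+iy$ ranges over $X=\T^n\times\Cc$. The map $f\mapsto(2\pi)^{n/2}z^\one f$ is unitary from $L^2(\Uu)$ to $L^2(X)$. It carries $\B$ to the projection, again called $\B$, with kernel
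\begin{equation}\label{eq-K}
K(\zeta,\zeta')=K_{\zeta'}(\zeta)=\sum_{\alpha\in\Lambda}\frac{e^{i\alpha(x-x')}e^{-\alpha(y+y')}}{\phi(\alpha)} .
\end{equation}
Up to unimodular factors, $\B^+$ becomes the operator with kernel $\abs K$. Let
\[
w=\omega^{1/p}\abs{z^\one}^{2/p-1}.
\]
The norms of $L^p(\Uu,\omega)$ and $L^q(\Uu,\omega^{1-q})$ become constant multiples of $\norm{fw}_p$ and $\norm{f/w}_q$. With $\Sigma_\alpha(x)=\{x':d_\alpha(x'-x)\le3\}$, the number $[\omega]_p$ equals
\[
[w]=\sup_{\alpha\in\Lambda,\ x\in\T^n}\frac{\norm{e_\alpha w}_{L^p(\Sigma_\alpha(x)\times\Cc)}\norm{e_\alpha/w}_{L^q(\Sigma_\alpha(x)\times\Cc)}}{\phi(\alpha)\abs{\Sigma_\alpha(x)}} .
\]
It is unchanged when $(p,w)$ is replaced by $(q,1/w)$.

\section{Geometry of monomial polyhedra}\label{sec-geometry}

\subsection{The norms attached to a frequency}
Each $\alpha\in\Cc^*$ determines a pair of dual norms
\[
\abs\xi_\alpha=\max_j\frac{\abs{\xi v_j}}{\alpha v_j},\qquad
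\norm x_\alpha=\min\Big\{\sum_j\abs{t_j}\,\alpha v_j:\ x=\sum_jt_jv_j\Big\}.
\]
Both of $\alpha\pm\xi$ lie in $\Cc^*$ if and only if $\abs\xi_\alpha<1$, and $\norm y_\alpha=\alpha y$ for $y\in\ol\Cc$. The cap $\Cc_\alpha=\{y\in\ol\Cc:\alpha y\le1\}$ has volume $2^n\phi(\alpha)/n!$. The unit ball $D_\alpha$ of $\norm\cdot_\alpha$ is the convex hull of $\Cc_\alpha\cup(-\Cc_\alpha)$.

By John's ellipsoid theorem, there are a Euclidean norm $\abs\cdot$ on $\rl^n$, which we call \emph{adapted to $\alpha$}, and a point $y_\alpha$ such that $\Cc_\alpha$ lies between the balls of radii $1$ and $n$ about $y_\alpha$. Hence $\norm x_\alpha\le\abs x\le2n\norm x_\alpha$ and $\abs{D_\alpha}\approx\phi(\alpha)$.

The \emph{top} $W_\alpha\subset\Cc_\alpha$ is the adapted ball of radius $\frac12$ about $y_\alpha$. Its volume is comparable to $\phi(\alpha)$. If $y\in W_\alpha$, then $y-v_j/(4n\,\alpha v_j)\in\ol\Cc$. Applying $\gamma\in\Cc^*$ to this vector gives
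\begin{equation}\label{eq-tops}
W_\alpha\cap W_\gamma\ne\emptyset\quad\Longrightarrow\quad\gamma\preceq4n\alpha .
\end{equation}

On $\T^n$ define
\[
\delta_\alpha(x)=\min_{\nu\in\Z^n}\norm{x+2\pi\nu}_\alpha,\qquad\Theta_\alpha(x,t)=\{x':\delta_\alpha(x'-x)\le t\},
\]
and let $\theta(\alpha)=\abs{\Theta_\alpha(0,1)}$. A ball $\Theta_\alpha(x,t)$ is covered by at most $(1+2t/t')^n$ balls of radius $t'$ centered in it, because this is true in any $n$-dimensional normed space. If $\alpha\preceq t\gamma$, then $\delta_\alpha\le t\delta_\gamma$ and $\phi(\gamma)\le t^n\phi(\alpha)$. So frequencies that are comparable for $\preceq$, up to constant factors, have comparable $\delta$, $\phi$ and $\theta$.

\subsection{Lattice points}
We use Khinchin's transference theorem in the following form \cite{H}: if $\Gamma$ is a lattice in an $n$-dimensional Euclidean space and $x$ is any point, then some nonzero $\beta$ in the dual lattice satisfies
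\[
\operatorname{dist}(x,\Gamma)\le(6n^2+1)\operatorname{dist}(\beta x,\Z)/\abs\beta .
\]

\begin{lem}\label{lem-lattice}
Let $\alpha\in\Lambda$.
\begin{enumerate}
\item $d_\alpha\le\delta_\alpha\lesssim2+d_\alpha$. In particular $\Theta_\alpha(x,3)\subset\Sigma_\alpha(x)\subset\Theta_\alpha(x,C)$ and $\abs{\Sigma_\alpha(x)}\approx\theta(\alpha)$.
\item For $t\ge1$, a translate of $tD_\alpha$ contains $\lesssim t^n\phi(\alpha)/\theta(\alpha)$ lifts of any point of $\T^n$.
\item Let $F$ be smooth and supported in $\{\abs\xi_\alpha\le1\}$, and suppose that its derivatives of order at most $M+n+1$, measured in $\abs\cdot_\alpha$, are bounded by $1$. Then
\[
\Big|\sum_{\beta\in\Z^n}F(\beta)e^{i\beta x}\Big|\lesssim\theta(\alpha)^{-1}(1+\delta_\alpha(x))^{-M}.
\]
\item $\#\{\beta\in\Z^n:\abs\beta_\alpha\le\frac12\}\gtrsim\theta(\alpha)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $k\abs\beta_\alpha<1$, then $k\abs{e^{i\beta x}-1}\le\norm x_\alpha$ for every lift $x$. Conversely, the transference theorem in the adapted norm gives $\beta\ne0$ with $\delta_\alpha(x)\lesssim\abs{e^{i\beta x}-1}/\abs\beta_\alpha$. Take the integer $k\ge0$ with $k<1/\abs\beta_\alpha\le k+1$. The last quotient is at most $(k+1)\abs{e^{i\beta x}-1}\le d_\alpha(x)+2$.

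(2) If a translate of $D_\alpha$ contains $k$ lifts of $x$, the concentric translate of $2D_\alpha$ contains $k$ lifts of each point of $\Theta_\alpha(x,1)$. So $k\theta(\alpha)\lesssim\phi(\alpha)$. Now cover $tD_\alpha$ by $O(t^n)$ translates of $D_\alpha$.

(3) The support of $F$ has volume $\lesssim1/\phi(\alpha)$. By integration by parts, its Fourier transform is $\lesssim\phi(\alpha)^{-1}(1+\norm x_\alpha)^{-M-n-1}$. Apply Poisson summation and (2).

(4) Take $0\le F\le1$, supported in $\{\abs\xi_\alpha\le\frac12\}$, with $F(0)=1$ and with derivatives $O(1)$. The sum in (3) has integral $1$ over $\T^n$. By (3) with $M=n+1$, the integral of its modulus outside $\Theta_\alpha(0,C)$ is at most $\frac12$ if $C$ is large. Its maximum is therefore $\gtrsim1/\theta(\alpha)$, and this maximum is at most the number of lattice points in question.
\end{proof}

\subsection{Dyadic scales}\label{sec-scales}
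The \emph{scale} of $\xi\in\Cc^*$ is
\[
\ell(\xi)=(\lfloor\log_2\xi v_j\rfloor)_{j=1}^r\in\Z^r .
\]
A subset of $\Cc^*$ is \emph{thin} if it has at most $C(n,N)$ points of each scale. Order $\Z^r$ coordinatewise, write $\vee$ for the coordinatewise maximum, and let $\Ll$ be the closure of $\ell(\Lambda)$ under $\vee$.

Each $l\in\Ll$ can be written as $\ell(\alpha_1)\vee\dots\vee\ell(\alpha_r)$ with $\alpha_i\in\Lambda$. Fix such a representation and put $\gamma_l=\alpha_1+\dots+\alpha_r\in\Lambda$. Then
\begin{equation}\label{eq-gammal}
2^{l_j}\le\gamma_lv_j\le2r\,2^{l_j}.
\end{equation}
By \eqref{eq-tops}, the sets $W_{\gamma_l}$, $l\in\Ll$, have bounded overlap.

\begin{lem}\label{lem-chains}
Let $m\ge2$. For $k\le l$ in $\Ll$, let $\mathsf P(k,l)$ be the number of $(k_1,\dots,k_m)\in\Ll^m$ with $k\le k_1\le\dots\le k_m\le l$. Then for each $l\in\Ll$,
\[
\sum_{k\in\Ll,\ k\le l}\mathsf P(k,l)^{-1/(m-1)}\lesssim1 .
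\]
\end{lem}

\begin{proof}
We claim that a finite nonempty set $Z\subset\Z^r$ closed under $\vee$ contains $\gtrsim\abs Z^{m+1/2}$ chains $k_0\le k_1\le\dots\le k_m$.

For $J\subset\{1,\dots,r\}$ and $k\in Z$, let $n_J(k)$ count the points of $Z$ agreeing with $k$ on $J$. Put $\lambda=(1+\log_2\abs Z)^{2^r}$. By the pigeonhole principle there are $Y\subset Z$ with $\abs Y\ge\abs Z/\lambda$, and numbers $\nu_J$, such that $\nu_J\le n_J<2\nu_J$ on $Y$ for all $J$. The projection $Y_J$ of $Y$ to the coordinates in $J$ has at most $\abs Z/\nu_J$ points. So a uniform random point of $Y$ has prescribed $J$-coordinates with probability at most $2\nu_J/\abs Y\le2\lambda/\abs{Y_J}$.

Suppose that the maximum of $s$ independent such points equals a given $k$. Assign to each coordinate one of the points that attains the maximum there. There are at most $s^r$ assignments. Each defines a partition $\{J_i\}$ of the coordinates, for which $\prod_i\abs{Y_{J_i}}\ge\abs Y$. By independence, the maximum equals $k$ with probability at most
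\[
s^r(2\lambda)^r/\abs Y\le s^r(2\lambda)^{r+1}/\abs Z .
\]
For $0\le i\le m$, let $k_i\in Z$ be the maximum of $s_i=(2rm)^i$ random points of $Y$, all chosen independently. By symmetry, a given coordinate of $k_i$ exceeds that of $k_{i+1}$ with probability at most $s_i/(s_i+s_{i+1})\le1/(2rm)$. Hence $(k_0,\dots,k_m)$ is a chain with probability at least $\frac12$. Each particular chain has probability $\lesssim(\lambda^{r+1}/\abs Z)^{m+1}\lesssim\abs Z^{-m-1/2}$, and the claim follows.

Since $\mathsf P(k,l)$ decreases in $k$, the set $Z_T=\{k\in\Ll:k\le l,\ \mathsf P(k,l)\le T\}$ is closed under $\vee$. A finite $\vee$-closed subset $Z$ of it has at most $T\abs Z$ chains as above, so $\abs Z\lesssim T^{1/(m-1/2)}$. Every finite subset of $Z_T$ lies in such a $Z$, so the same bound holds for $\abs{Z_T}$. Sum over $T=1,2,4,\dots$.
\end{proof}

\section{Estimates of the Bergman kernel}\label{sec-kernel}

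\begin{prop}\label{prop-kernel}
For $\alpha\in\Lambda$, $x\in\T^n$ and $y,y'\in\Cc$,
\begin{equation}\label{eq-lower}
K(x+iy,x+iy')\gtrsim\frac{e^{-\alpha(y+y')}}{\phi(\alpha)\theta(\alpha)} .
\end{equation}
There is a thin set $\Aa\subset\Lambda$ such that for every $M$,
\begin{equation}\label{eq-upper}
\abs{K(x+iy,x'+iy')}\lesssim\sum_{\alpha\in\Aa}\frac{e^{-\alpha(y+y')}}{\phi(\alpha)\theta(\alpha)}\,(1+\delta_\alpha(x-x'))^{-M}.
\end{equation}
\end{prop}

\begin{proof}
Write $Y=y+y'$. When $x=x'$, all terms of \eqref{eq-K} are positive. Keep those with frequency $\alpha+\beta$, $\abs\beta_\alpha\le\frac12$, and pair $\beta$ with $-\beta$. Since $e^{\beta Y}+e^{-\beta Y}\ge2$, Lemma~\ref{lem-lattice}(4) gives \eqref{eq-lower}.

Choose $\chi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. The functions
\[
\chi_l(\xi)=\prod_{j=1}^r\chi\big(48n\log(\xi v_j)-l_j\big),\qquad l\in\Z^r,
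\]
form a partition of unity on $\Cc^*$. Inserting it in \eqref{eq-K} gives $K=\sum_lK^l$. Fix $l$ such that $\chi_l(\alpha)\ne0$ for some $\alpha\in\Lambda$, and fix such an $\alpha$. On the support of $\chi_l$ we have $\abs{\xi-\alpha}_\alpha\le1/(16n)$.

Let $V$ be the real span of the $\beta\in\Z^n$ with $\abs\beta_\alpha\le1/(16n)$. Rounding coordinates in a basis of such vectors shows that each point of $V$ is within $\frac1{16}$ of $V\cap\Z^n$. Take a $\frac1{16}$-net of $\{\xi\in V:\abs\xi_\alpha\le\frac14\}$ with $O(1)$ points, and round its points in this way. We get a set $E\subset V\cap\Z^n$ of $O(1)$ points, of norm at most $\frac12$, which comes within $\frac18$ of every point of that ball. If $\tau=\max\{\abs{\xi Y}:\xi\in V,\ \abs\xi_\alpha\le1\}$, it follows that
\begin{equation}\label{eq-tau}
e^{\tau/8}\le\sum_{\beta\in E}e^{-\beta Y}.
\end{equation}
The set $E$ does not depend on $Y$.

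By the Hahn--Banach theorem there is $Y'\in\rl^n$ with $\norm{Y'}_\alpha=\tau$ and $\xi Y'=\xi Y$ for $\xi\in V$. All lattice points in the support of $\chi_l$ belong to $\alpha+V$, so
\[
\abs{K^l}=\frac{e^{-\alpha Y}}{\phi(\alpha)}\Big|\sum_{\beta\in\Z^n}F(\beta)e^{i\beta(x-x')}\Big|,\qquad
F(\xi)=\chi_l(\alpha+\xi)\,e^{-\xi Y'}\frac{\phi(\alpha)}{\phi(\alpha+\xi)} .
\]
For $\abs\xi_\alpha\le\frac12$ we have $\phi(\alpha+\xi)\approx\phi(\alpha)$, and the $k$-th derivative of $\phi$ at $\alpha+\xi$ is at most $\int_\Cc(2\alpha y)^ke^{-\alpha y}dy\le C_k\phi(\alpha)$. Hence the $k$-th derivative of $F$ is at most $C_k'(1+\tau)^ke^{\tau/16}\le C_k''e^{\tau/8}$. Lemma~\ref{lem-lattice}(3) and \eqref{eq-tau} now give
\[
\abs{K^l}\lesssim\sum_{\beta\in E}\frac{e^{-(\alpha+\beta)Y}}{\phi(\alpha)\theta(\alpha)}(1+\delta_\alpha(x-x'))^{-M}.
\]
Since $\frac12\alpha\preceq\alpha+\beta\preceq\frac32\alpha$, we may replace $\alpha$ by $\alpha+\beta$ in $\phi$, $\theta$ and $\delta$. Let $\Aa$ be the union over $l$ of the sets $\alpha+E$. Only $O(1)$ values of $l$ contribute points of a given scale. So $\Aa$ is thin and \eqref{eq-upper} holds.
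\end{proof}

\section{The unboundedness of the Bergman projection when $[\omega]_p=\infty$}\label{sec-unbounded}

In this section we prove the first inequality of \eqref{eq-main}.

\begin{prop}\label{prop-necessary}
Suppose that $\norm{(\B f)w}_p\le\Nn\norm{fw}_p$ for all $f\in L^2(X)$. Then $[w]\lesssim\Nn^{2+\eps}$ for each $\eps>0$.
\end{prop}

\subsection{Preliminaries}
The $f\in L^2$ with $fw\in L^p$ are dense in $L^2$, so one of them has $\B f\ne0$. As $\B$ fixes $\B f$, we have $\Nn\ge1$. As $\log\abs{\B f}$ is locally integrable and $w\B f\in L^p$, the positive part of $\log w$ is locally integrable. Self-adjointness gives $\norm{(\B g)/w}_q\le\Nn\norm{g/w}_q$ for $g\in L^2$, so the same is true of the negative part.

Regard functions on $X$ as periodic functions on the tube $\rl^n+i\Cc$, and put
\[
u(\zeta)=\norm{K_\zeta w}_p,\qquad u^*(\zeta)=\norm{K_\zeta/w}_q .
\]
By duality,
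\begin{equation}\label{eq-udual}
u(\zeta)=\sup\{\abs{\B g(\zeta)}:g\in L^2,\ \norm{g/w}_q\le1\},
\end{equation}
and similarly for $u^*$. Thus $u,u^*$ are positive and lower semicontinuous, and their logarithms satisfy the sub-mean value inequality on the balls of any Hermitian norm.

\subsection{Proof of Proposition~\ref{prop-necessary}}
Fix $\alpha\in\Lambda$ and $x_0\in\rl^n$. Put $\Sigma=\Sigma_\alpha(x_0)$ and $K_0=1/(\phi(\alpha)\theta(\alpha))$. Distances in $\cx^n$ will refer to the Hermitian extension of the norm adapted to $\alpha$. By Lemma~\ref{lem-lattice}(1), there is $R=R(n)$ such that each point of $\Sigma$ has a lift within $R-1$ of $x_0$. Choose $t\ge16R$ so large that
\[
\lambda=1-(1-8R/t)^{2n}\le\eps/2 .
\]
Let $\zeta_0=x_0+ity_\alpha$, and let $\Omega_s$ be the open ball of radius $st$ about $\zeta_0$. The ball $\Omega_1$ lies in the tube and has volume $\approx\phi(\alpha)^2$. So Lemma~\ref{lem-lattice}(2) shows that the average of any function $F\ge0$ on $X$ satisfies
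\begin{equation}\label{eq-avg}
\avg_{\Omega_1}F\lesssim K_0\int_XF .
\end{equation}

\emph{Step 1.} Let $\zeta\in\Omega_{3/4}$, and let $P$ be the ball of radius $t/4$ about $\zeta$. For $g$ as in \eqref{eq-udual}, subharmonicity, Jensen's inequality and \eqref{eq-avg} give
\[
\abs{\B g(\zeta)}\le e^{\avg_P\log w}\big(\avg_P\abs{(\B g)/w}^q\big)^{1/q}\lesssim e^{\avg_P\log w}K_0^{1/q}\Nn .
\]
This bounds $u(\zeta)$. Multiplying by the corresponding bound for $u^*(\zeta)$, we get
\begin{equation}\label{eq-step1}
u(\zeta)u^*(\zeta)\lesssim\Nn^2K_0,\qquad\zeta\in\Omega_{3/4}.
\end{equation}

\emph{Step 2.} The case $p=2$, $w=1$ of \eqref{eq-step1} shows that $\abs K\lesssim K_0$ on $\Omega_{3/4}\times\Omega_{3/4}$. By \eqref{eq-lower}, $K(\zeta_0,\zeta_0)\gtrsim K_0$. Apply the sub-mean value inequality to $\log(\abs K/K_0)$ on the ball in $\cx^{2n}$ of radius $3t/4$ about $(\zeta_0,\zeta_0)$. This ball contains $\Omega_{1/2}\times\Omega_{1/2}$, so
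\begin{equation}\label{eq-logK}
\avg_{\Omega_{1/2}\times\Omega_{1/2}}\big|\log(\abs K/K_0)\big|\lesssim1 .
\end{equation}
The reproducing property and Hölder's inequality give $\abs{K(\zeta,\zeta')}\le u(\zeta')u^*(\zeta)$. By \eqref{eq-step1},
\[
u(\zeta)u^*(\zeta')\abs{K(\zeta,\zeta')}\lesssim\Nn^4K_0^2,\qquad\zeta,\zeta'\in\Omega_{3/4}.
\]
Take logarithms, and average in each variable over a ball of radius $t/4$. From \eqref{eq-logK} and the sub-mean value inequality,
\begin{equation}\label{eq-step2}
u(\zeta)u^*(\zeta')\lesssim\Nn^4K_0,\qquad\zeta,\zeta'\in\Omega_{1/4}.
\end{equation}

\emph{Step 3.} Let $\zeta,\zeta'$ lie in the ball $Q$ of radius $R$ about $\zeta_0$. The balls of radius $t/8$ about $\zeta$ and $\zeta'$ lie in $\Omega_{1/4}$. Both contain the ball of radius $t/8-R$ about $\zeta_0$, which fills the proportion $1-\lambda$ of each. Average $\log u$ over the first and $\log u^*$ over the second. Using \eqref{eq-step1} on the common ball and \eqref{eq-step2} on the remainders, we obtain
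\begin{equation}\label{eq-step3}
u(\zeta)u^*(\zeta')\lesssim\Nn^{2+2\lambda}K_0\le\Nn^{2+\eps}K_0 .
\end{equation}

\emph{Step 4.} Let $\zeta'=x'+iy'\in\Sigma\times\Cc$, with $x'$ lifted to within $R-1$ of $x_0$. By \eqref{eq-lower} and the mean value property on a unit ball,
\[
K_0e_\alpha(y')\lesssim K(x'+ity_\alpha,\zeta')\lesssim\avg_{\zeta\in Q}\abs{K_\zeta(\zeta')}.
\]
Minkowski's inequality gives $K_0\norm{e_\alpha w}_{L^p(\Sigma\times\Cc)}\lesssim\sup_Qu$ and $K_0\norm{e_\alpha/w}_{L^q(\Sigma\times\Cc)}\lesssim\sup_Qu^*$. Multiply these, and use \eqref{eq-step3} and $\phi(\alpha)\abs\Sigma\approx1/K_0$. \qed

\section{Boundedness of the Bergman projection}\label{sec-bounded}

We now prove the last inequality of \eqref{eq-main}.

\begin{prop}\label{prop-bounded}
For $f,g\ge0$ on $X$ and $\eps>0$,
\[
\int_X(\B^+f)\,g\lesssim[w]^{p+q-1+\eps}\norm{fw}_p\norm{g/w}_q .
\]
\end{prop}

We may assume that \emph{$w$ and $1/w$ are bounded}, and we do so throughout this section. Indeed, by the triangle inequality both $[\max(w,w')]$ and $[\min(w,w')]$ are at most $[w]+[w']$. For constant $w'$, homogeneity of $\phi$ gives $[w']=(2p^{-1/p}q^{-1/q})^n\le2^n$. So the truncations $w_k=\min(\max(w,1/k),k)$ satisfy $[w_k]\lesssim[w]$. Fatou's lemma, applied to the kernels $w_k(\zeta)\abs{K(\zeta,\zeta')}/w_k(\zeta')$, transfers the estimate from $w_k$ to $w$.

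\subsection{Two lemmas}
For a radius $\eta\in(0,1)$ to be chosen presently, and $\alpha\in\Lambda$, set
\[
a_\alpha(x)=\norm{e_\alpha w}_{L^p(\Theta_\alpha(x,\eta)\times\Cc)},\qquad
a^*_\alpha(x)=\norm{e_\alpha/w}_{L^q(\Theta_\alpha(x,\eta)\times\Cc)} .
\]

\begin{lem}\label{lem-far}
There are $\eta\in(0,1)$ and $L>0$, depending only on $n$ and $N$, such that for all $\alpha\in\Lambda$ and $x,x'\in\T^n$,
\[
H_\alpha(x,x'):=\frac{a_\alpha(x)a^*_\alpha(x')}{\phi(\alpha)\theta(\alpha)}\lesssim[w]\,(1+\delta_\alpha(x-x'))^L .
\]
\end{lem}

\begin{proof}
For $h\in\T^n$ let
\[
G_\alpha(h)=\min\Big\{\sum_j(\abs{t_j}\,\alpha v_j)^{1/2}:\ \sum_jt_jv_j\text{ is a lift of }h\Big\}.
\]
This is subadditive in $h$, and $\delta_\alpha\le G_\alpha^2\le r\delta_\alpha$. We claim that there is $c=c(n,N)\in(0,\frac12)$ such that whenever $d_\alpha(h)>2$, some $\beta\in\Z^n$ with $\abs\beta_\alpha\le\frac12$ satisfies
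\begin{equation}\label{eq-descent}
\tfrac12\big(G_{\alpha+\beta}(h)+G_{\alpha-\beta}(h)\big)\le(1-2c)G_\alpha(h).
\end{equation}
Let $k,\beta_0$ attain the maximum defining $d_\alpha(h)$. Then $k\ge2$, and we take $\beta=\lfloor k/2\rfloor\beta_0$. Let $(t_j)$ attain $G=G_\alpha(h)$. Put $s_j=\abs{t_j}\alpha v_j\le G^2$ and $\epsilon_j=\beta v_j/\alpha v_j\in[-\frac12,\frac12]$. By Lemma~\ref{lem-lattice}(1),
\[
\sum_js_j\abs{\epsilon_j}\ge\Big|\beta\sum_jt_jv_j\Big|\ge\tfrac13d_\alpha(h)\gtrsim G^2 .
\]
So some $j$ has both $s_j\gtrsim G^2$ and $\abs{\epsilon_j}\gtrsim1$. The left side of \eqref{eq-descent} is at most
\[
\sum_j\sqrt{s_j}\ \frac{\sqrt{1+\epsilon_j}+\sqrt{1-\epsilon_j}}2\le G-\frac18\sum_j\sqrt{s_j}\,\epsilon_j^2 ,
\]
which proves the claim.

Set $\eta=c^2/(3r)$, and for $L>0$ let
\[
\Psi=\sup_{\alpha,x,x'}H_\alpha(x,x')\,(1+G_\alpha(x-x'))^{-L}.
\]
This is finite because $w$ and $1/w$ are bounded. If $d_\alpha(x-x')\le2$, then $\Theta_\alpha(x,\eta)$ and $\Theta_\alpha(x',\eta)$ both lie in $\Sigma_\alpha(x)$, so $H_\alpha(x,x')\le C_0[w]$.

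Suppose instead that $d_\alpha(x-x')>2$. Then $G=G_\alpha(x-x')\ge1$. Take $\beta$ as in \eqref{eq-descent} for $h=x-x'$, and write $\alpha_\pm=\alpha\pm\beta\in\Lambda$. Cover $\Theta_\alpha(x,\eta)$ by at most $5^n$ balls of radius $\eta/2$ centered in it. Let $\Theta_\alpha(x_1,\eta/2)$ be the one over which $e_\alpha w$ has the largest $L^p$-norm. Since $\delta_{\alpha_\pm}\le\frac32\delta_\alpha$, it lies in both balls $\Theta_{\alpha_\pm}(x_1,\eta)$. Since $e_\alpha^2=e_{\alpha_+}e_{\alpha_-}$, the Cauchy--Schwarz inequality gives
\[
a_\alpha(x)\le5^n\big(a_{\alpha_+}(x_1)a_{\alpha_-}(x_1)\big)^{1/2}.
\]
Choose $x_1'\in\Theta_\alpha(x',\eta)$ in the same way for $a_\alpha^*(x')$. Then, with $C_1=C_1(n)$,
\[
H_\alpha(x,x')\le C_1\big(H_{\alpha_+}(x_1,x_1')H_{\alpha_-}(x_1,x_1')\big)^{1/2}.
\]
Replacing $x-x'$ by $x_1-x_1'$ increases $G_{\alpha_\pm}$ by at most $\sqrt{3r\eta}=c\le cG$. By \eqref{eq-descent}, the geometric mean of the two numbers $1+G_{\alpha_\pm}(x_1-x_1')$ is therefore at most
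\[
1+(1-c)G\le(1-c/2)(1+G).
\]
Combining the two cases, $\Psi\le\max\{C_0[w],\,C_1(1-c/2)^L\Psi\}$. Choose $L$ with $C_1(1-c/2)^L<1$. Then $\Psi\le C_0[w]$, and $1+G_\alpha\lesssim1+\delta_\alpha$ finishes the proof.
\end{proof}

For the rest of the section, write $A=[w]^p$ and
\[
\nu_\gamma(x)=\int_\Cc e_\gamma(y)^pw(x,y)^p\,dy,\qquad\mu_\gamma(x)=\int_{W_\gamma}w(x,y)^p\,dy .
\]

\begin{lem}\label{lem-top}
Let $t\ge1$, and let $\gamma,\gamma'\in\Lambda$ satisfy $t^{-1}\gamma\preceq\gamma'\preceq t\gamma$. Let $h\ge0$ be a measurable function on $\T^n$ with $h(x)\le t\,h(x')$ whenever $\delta_\gamma(x-x')\le2$. Then
\[
\int_{\T^n}h\,\nu_\gamma\lesssim A\int_{\T^n}h\,\mu_{\gamma'} .
\]
\end{lem}

\begin{proof}
Let $\Theta=\Theta_\gamma(x,1)$. We have $e_\gamma\ge e^{-t}$ on $W_{\gamma'}$, and $\abs{W_{\gamma'}}\approx\phi(\gamma)$. By Hölder's inequality,
\[
\phi(\gamma)\theta(\gamma)\lesssim\norm w_{L^p(\Theta\times W_{\gamma'})}\norm{e_\gamma/w}_{L^q(\Theta\times\Cc)} .
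\]
Multiply by $\norm{e_\gamma w}_{L^p(\Theta\times\Cc)}$ and use the definition of $[w]$. This gives $\int_\Theta\nu_\gamma\lesssim A\int_\Theta\mu_{\gamma'}$. Since $h$ varies by a factor of at most $t$ on $\Theta$, we may insert it in both integrals. Now integrate over the center $x$.
\end{proof}

\subsection{An embedding theorem}
Let $\Aa$ be the thin set of Proposition~\ref{prop-kernel}. For $\alpha\in\Aa$, choose a maximal $\eta$-separated set $Z_\alpha\subset\T^n$ for the distance $\delta_\alpha$. The balls $\Theta_\alpha(u,\eta)$, $u\in Z_\alpha$, cover $\T^n$ with bounded overlap, and
\begin{equation}\label{eq-net}
\sum_{u\in Z_\alpha}(1+\delta_\alpha(x-u))^{-n-1}\lesssim1,\qquad x\in\T^n .
\end{equation}
Let $\psi_{\alpha,u}$ equal $e_\alpha$ on $\Theta_\alpha(u,\eta)\times\Cc$ and $0$ elsewhere, so that $\norm{\psi_{\alpha,u}w}_p=a_\alpha(u)$.

\begin{prop}\label{prop-embedding}
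For $\eps>0$ and finitely supported $c_{\alpha,u}\ge0$,
\[
\Big\lVert w\sum_{\alpha\in\Aa}\sum_{u\in Z_\alpha}c_{\alpha,u}\psi_{\alpha,u}\Big\rVert_p\lesssim[w]^{p-1+\eps}\,\mathcal S^{1/p},
\qquad\mathcal S=\sum_{\alpha,u}c_{\alpha,u}^p\,a_\alpha(u)^p .
\]
\end{prop}

\begin{proof}
Fix a large integer $m>p$. After splitting $\Aa$ into $m^n$ parts, we may assume that its elements are congruent modulo $m\Z^n$. With $M=pL+n+1$, put
\[
F_\alpha=w\sum_uc_{\alpha,u}\psi_{\alpha,u},\qquad h_\alpha(x)=\sum_uc_{\alpha,u}^p(1+\delta_\alpha(x-u))^{-M}.
\]
Bounded overlap gives $\sum_\alpha\int_XF_\alpha^p\lesssim\mathcal S$ and $F_\alpha^p\lesssim h_\alpha e_\alpha^pw^p$. Also
\begin{equation}\label{eq-slow}
h_\alpha(x)\le(1+\delta_\alpha(x-x'))^Mh_\alpha(x').
\end{equation}
By Hölder's inequality, $a_\alpha(u)a_\alpha^*(u)\gtrsim\phi(\alpha)\theta(\alpha)$. So Lemma~\ref{lem-far} implies that $a_\alpha(u')\lesssim[w](1+\delta_\alpha(u-u'))^La_\alpha(u)$. Summing over the balls $\Theta_\alpha(u',\eta)$ with the help of \eqref{eq-net}, we get
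\begin{equation}\label{eq-hsum}
\sum_\alpha\int h_\alpha\nu_\alpha\lesssim A\,\mathcal S .
\end{equation}

\emph{Step 1: a Carleson condition.} For $l\in\Ll$ write $\mu_l=\mu_{\gamma_l}$. If $k\le l$ in $\Ll$, then $\gamma_k\preceq2r\gamma_l$ by \eqref{eq-gammal}, so $e_{\gamma_k}\gtrsim1$ on $W_{\gamma_l}$. The tops have bounded overlap, and therefore $\sum_{l\ge k}\mu_l\lesssim\nu_{\gamma_k}$. If $k\ge\ell(\alpha)$, then $\alpha\preceq2\gamma_k$. So \eqref{eq-slow} allows us to apply Lemma~\ref{lem-top} with $\gamma=\gamma'=\gamma_k$, and
\[
\sum_{l\ge k}\int h_\alpha\mu_l\lesssim A\int h_\alpha\mu_k,\qquad k\ge\ell(\alpha).
\]
Iterate this $m+1$ times, and note that $\mu_{\ell(\alpha)}\lesssim\nu_\alpha$. With $\mathsf P$ as in Lemma~\ref{lem-chains}, the result is
\begin{equation}\label{eq-carleson}
\sum_{l\ge\ell(\alpha)}\mathsf P(\ell(\alpha),l)\int h_\alpha\mu_l\lesssim A^{m+1}\int h_\alpha\nu_\alpha .
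\end{equation}

\emph{Step 2: a multilinear estimate.} Let $I=\int_X\big(\sum_\alpha F_\alpha^{p/m}\big)^m$, and expand the power. For $\alpha_1,\dots,\alpha_m\in\Aa$, the mean $\gamma=(\alpha_1+\dots+\alpha_m)/m$ belongs to $\Lambda$, by the congruence assumption. It is comparable to $\gamma_l$, where $l=\ell(\alpha_1)\vee\dots\vee\ell(\alpha_m)$. Since $\alpha_i\preceq m\gamma$, \eqref{eq-slow} shows that Lemma~\ref{lem-top} applies to $h=\prod_ih_{\alpha_i}^{1/m}$. Thus
\[
\int_X\prod_iF_{\alpha_i}^{p/m}\lesssim\int h\,\nu_\gamma\lesssim A\int h\,\mu_l .
\]
Summing over the $\alpha_i$,
\[
I\lesssim A\sum_{l\in\Ll}\int\Big(\sum_{\alpha:\ \ell(\alpha)\le l}h_\alpha^{1/m}\Big)^m\mu_l .
\]
By Hölder's inequality, the $m$-th power in this integral is at most
\[
\Big(\sum_{\ell(\alpha)\le l}\mathsf P(\ell(\alpha),l)\,h_\alpha\Big)\Big(\sum_{\ell(\alpha)\le l}\mathsf P(\ell(\alpha),l)^{-1/(m-1)}\Big)^{m-1}.
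\]
The second factor is bounded, by Lemma~\ref{lem-chains} and the thinness of $\Aa$. So \eqref{eq-carleson} and \eqref{eq-hsum} give $I\lesssim A^{m+3}\mathcal S$.

\emph{Step 3.} Put $s=(p-1)/(m-1)\in(0,1)$. Since $(1-s)/p+ms/p=1$, Hölder's inequality gives pointwise
\[
\Big(\sum_\alpha F_\alpha\Big)^p\le\Big(\sum_\alpha F_\alpha^p\Big)^{1-s}\Big(\sum_\alpha F_\alpha^{p/m}\Big)^{ms}.
\]
Integrating and using Hölder's inequality once more, $\norm{\sum_\alpha F_\alpha}_p^p\lesssim\mathcal S^{1-s}I^s\lesssim A^{(m+3)s}\mathcal S$. Finally $(m+3)s\le p-1+\eps$ if $m$ is large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-bounded}}
Set
\[
f_{\alpha,u}=\frac1{a^*_\alpha(u)}\int_Xf\psi_{\alpha,u},\qquad g_{\alpha,u}=\frac1{a_\alpha(u)}\int_Xg\psi_{\alpha,u}.
\]
The dual form of Proposition~\ref{prop-embedding}, for $(p,w)$ and for $(q,1/w)$, is
\[
\norm{(g_{\alpha,u})}_{\ell^q}\lesssim[w]^{p-1+\eps/2}\norm{g/w}_q,\qquad
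\norm{(f_{\alpha,u})}_{\ell^p}\lesssim[w]^{q-1+\eps/2}\norm{fw}_p .
\]
Use \eqref{eq-upper} with $M\ge L+n+1$, then Lemma~\ref{lem-far}, and then Hölder's inequality with \eqref{eq-net}:
\begin{align*}
\int_X(\B^+f)g&\lesssim\sum_{\alpha\in\Aa}\ \sum_{u,u'\in Z_\alpha}\frac{H_\alpha(u,u')}{(1+\delta_\alpha(u-u'))^{M}}\,g_{\alpha,u}f_{\alpha,u'}\\
&\lesssim[w]\,\norm{(g_{\alpha,u})}_{\ell^q}\norm{(f_{\alpha,u})}_{\ell^p}.
\end{align*}
The three powers of $[w]$ add up to $p+q-1+\eps$. \qed

\section{Conclusion}

\subsection{End of proof of Theorem~\ref{thm-main}}
Since $\abs{\B f}\le\B^+\abs f$, Propositions~\ref{prop-necessary} and~\ref{prop-bounded} give \eqref{eq-main} and the equivalences. It remains to show that $\frac12$ is optimal.

For $\Uu=\{\abs{z_1}^2<\abs{z_2}<1\}$ we have $v_1=(1,0)^T$ and $v_2=(1,2)^T$. The pairs $(\alpha v_1,\alpha v_2)$, $\alpha\in\Lambda$, are the pairs of positive integers of equal parity. Write $\zeta-\ol{\zeta'}=t_1v_1+t_2v_2$ and $s_j=e^{it_j}$. By \eqref{eq-K}, $K$ is a constant multiple of
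\[
\frac{s_1s_2}{(1-s_1)^2(1-s_2)^2}+\frac{s_1s_2}{(1+s_1)^2(1+s_2)^2},
\]
which vanishes at $s_1=s_2=i\tan(\pi/8)$. So $K(\zeta,\zeta')=0$ for some distinct $\zeta,\zeta'\in X$. (Such zeros are known; cf.\ \cite{EM}.)

Given $\lambda>1$, choose disjoint small balls $E\ni\zeta$ and $E'\ni\zeta'$ with $\abs K\le1/\lambda$ on $E\times E'$. Let $w=\lambda\abs E^{-1/p}$ on $E$, $w=\lambda^{-1}\abs{E'}^{1/q}$ on $E'$, and $w=1$ elsewhere. For $\alpha=(1,0)$ we have $d_\alpha=0$, so $\Sigma_\alpha(x)=\T^n$ and $[w]\gtrsim\lambda^2$.

On the other hand, $w\le1+w1_E$ and $1/w\le1+1_{E'}/w$, so $w\B^+w^{-1}$ is dominated by a sum of four operators on $L^p(X)$. The first is $\B^+$, which is bounded by Proposition~\ref{prop-bounded}. It is also bounded on $L^q(X)$, so the $L^p$- and $L^q$-norms of the reproducing kernels are locally bounded. Hence the two mixed terms have norm $O(\lambda)$. The last term has norm at most $\lambda^2\sup_{E\times E'}\abs K\le\lambda$. Thus $\norm{\B}_{p,\omega}\lesssim\lambda$ while $[\omega]_p\gtrsim\lambda^2$. \qed

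\subsection{Proof of Theorem~\ref{thm-norm}}
(1) Here $w=e^{\tau y}$ with $\tau=(1-2/p)\one-s/p$, and
\begin{equation}\label{eq-monochar}
[w]=\Big(\frac2{p^{1/p}q^{1/q}}\Big)^n\sup_{\alpha\in\Lambda}\frac{\phi(\alpha-\tau)^{1/p}\phi(\alpha+\tau)^{1/q}}{\phi(\alpha)} .
\end{equation}
The projection sends $e^{i\alpha x}F(y)$ to $e^{i\alpha x}e_\alpha(y)\,\phi(\alpha)^{-1}\int_\Cc Fe_\alpha$. Optimizing over $F$ and $\alpha$ gives $[w]\le\norm\B_{p,\omega}$.

For the upper bound we first show that if $\Xi\subset\Cc^*$ is thin and $c_\xi\ge0$, then
\begin{equation}\label{eq-thin}
\int_\Cc\Big(\sum_{\xi\in\Xi}c_\xi e_\xi\Big)^pdy\lesssim\sum_{\xi\in\Xi}c_\xi^p\,\phi(\xi).
\end{equation}
The cone $\Cc$ is a union of half-lines in the direction $v_j$, with endpoints in $\ol\Cc$. Integrating along them shows that $(\xi v_j)\phi(\xi)$ is nonincreasing with respect to $\preceq$. Consequently, if $l=\ell(\xi_1)\vee\dots\vee\ell(\xi_m)$, then for each $i$
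\[
\phi(\xi_1+\dots+\xi_m)\le2^{1-\norm{l-\ell(\xi_i)}_\infty}\phi(\xi_i).
\]
Take an integer $m\ge p$. Bound the integrand in \eqref{eq-thin} by $(\sum(c_\xi e_\xi)^{p/m})^m$, expand, and use the geometric mean of these $m$ inequalities. The left side of \eqref{eq-thin} is then
\[
\lesssim\sum_{l\in\Z^r}\Big(\sum_{\xi\in\Xi}\big(c_\xi^p\phi(\xi)\big)^{1/m}2^{-\norm{l-\ell(\xi)}_\infty/m}\Big)^m .
\]
Thinness and Young's inequality in $\ell^m(\Z^r)$ give \eqref{eq-thin}.

Now suppose $[w]<\infty$. Then $\abs{\tau v_j}<\alpha v_j$ for all $\alpha\in\Lambda$ and all $j$. If $\alpha,\alpha'\in\Lambda$ and $\ell(\alpha-\tau)=\ell(\alpha'-\tau)$, it follows that $\alpha\preceq2\alpha'-\tau\preceq3\alpha'$, and symmetrically. So $\Aa-\tau$ is thin, and so is $\Aa+\tau$.

For $f,g\ge0$ put $F(y)=w(y)\norm{f(\cdot,y)}_{L^p(\T^n)}$ and $G(y)=w(y)^{-1}\norm{g(\cdot,y)}_{L^q(\T^n)}$. By \eqref{eq-upper} with $M=n+1$ and Young's inequality on $\T^n$,
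\[
\int_X(\B^+f)g\lesssim\sum_{\alpha\in\Aa}\frac{\int_\Cc Fe_{\alpha+\tau}\int_\Cc Ge_{\alpha-\tau}}{\phi(\alpha)}
\le[w]\sum_{\alpha\in\Aa}\frac{\int_\Cc Fe_{\alpha+\tau}}{\norm{e_{\alpha+\tau}}_q}\cdot\frac{\int_\Cc Ge_{\alpha-\tau}}{\norm{e_{\alpha-\tau}}_p}.
\]
By Hölder's inequality and the dual forms of \eqref{eq-thin} for $p$ and $q$, this is $\lesssim[w]\norm F_p\norm G_q$, as required. For $\frac43\le p\le4$ we can take $m=4$, and the constant then depends only on $n$ and $N$.

(2) The primitive vectors $v_1,\dots,v_n$ generate $\ol\Cc$, and $\mathsf h_j=\one v_j\ge1$ because $\Uu$ is bounded. Also $\phi(\xi)$ is a constant multiple of $\prod_j(\xi v_j)^{-1}$ on $\Cc^*$. By duality we may assume $p\ge2$. Put $\vartheta=1-2/p$, so that $\tau=\vartheta\one$. The quotient in \eqref{eq-monochar} is
\begin{equation}\label{eq-product}
\prod_{j=1}^n\Big(1-\frac{\vartheta\mathsf h_j}{\alpha v_j}\Big)^{-1/p}\Big(1+\frac{\vartheta\mathsf h_j}{\alpha v_j}\Big)^{-1/q}
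\end{equation}
if $\vartheta\mathsf h_j<\alpha v_j$ for all $j$, and is infinite otherwise.

The numbers $\alpha v_j$ are positive integers. If the equations $\alpha v_j=1$, $j\in J$, have a solution in $\Z^n$, they have one in $\Lambda$: add large multiples of the $b^k$, $k\notin J$, that lie in $\Z^n$. Every singleton $J$ qualifies, since $v_j$ is primitive. Hence $[1]_p<\infty$ exactly when $\vartheta\kappa<1$, which is \eqref{eq-range}.

In that case, the factors in \eqref{eq-product} with exponent $-1/q$ lie in $[\frac12,1]$. Those with exponent $-1/p$ and $\alpha v_j\ge2$ lie in $[1,2]$. The remaining factors give the product in \eqref{eq-norm}. If $\kappa\ge2$, then $\frac43<p<4$, so the constants depend only on $n$. \qed

\subsection{Comments and questions}
Since the weight is arbitrary, Theorem~\ref{thm-main} also settles the unweighted problem on every biholomorphic image $F(\Uu)$ of a monomial polyhedron. By a change of variables, the Bergman projection of $F(\Uu)$ is bounded on $L^p$ if and only if $[\abs{\det F'}^{2-p}]_p<\infty$.

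We have not determined the best exponent in the upper bound of \eqref{eq-main}. On the disc it is $\max(p,q)$ in our normalization \cite{PR,RTW}. Iteration gives $n\max(p,q)$ on the polydisc, whereas $p+q-1$ is independent of the dimension. For the related question on the strong maximal function, see \cite{OR}.

Our constants depend on $N$, so the argument does not pass to limits of polyhedral cones. It would be interesting to know which other convex cones $\Cc$ admit the criterion \eqref{eq-char}.

\end{document}
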